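# Gateways between Laguerre diffusions and dynamics on partitions: all Jack parameters and infinitely many particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a two-way intertwining (a gateway) between Laguerre diffusions and jump dynamics on partitions. It holds for every Jack parameter θ > 0, every linear drift, and finitely or infinitely many particles. We determine the parameters and starting points for which the diffusion exists, and show that the gateway holds in all these cases. As applications we obtain a transition density and a logarithmic Sobolev inequality for z-measures on the Thoma cone.

## 1. Known results and what is new

The $N$-particle Laguerre process at inverse temperature $2\theta$ is

$$dx_i=\sqrt{2x_i}\,dW_i+\Big(b-\kappa x_i+2\theta\sum_{j\ne i}\frac{x_i}{x_i-x_j}\Big)dt,\qquad 1\le i\le N. \tag{1}$$

Write $T_t$ for its semigroup. A gateway to a chain $Q_t$ on partitions consists of Markov kernels $\Lambda,\Lambda^*$ satisfying the *forward* relation $T_t\Lambda=\Lambda Q_t$ and the *reverse* relation $Q_t\Lambda^*=\Lambda^*T_t$. The best previous results are the following.

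- Miclo and Patie [MP1] proved the gateway for $N=1$.
- Assiotis [A] treated $\theta=1$, all $N$ and $b>0$. For $\kappa=0$ he proved both relations and observed that $\Lambda\Lambda^*=T_1$ and $\Lambda^*\Lambda=Q_1$. For $\kappa=1$ he proved the forward relation.
- Kawamoto and Shibukawa [KS, Theorem 1.1] proved both relations for finite $N$, $\theta\ge 1/2$, $b>0$ and $\kappa=1$. They announce the non-stationary case for a sequel.
- With infinitely many particles, Borodin and Olshanski [BO] constructed the Laguerre process on the Thoma cone for $\theta=\kappa=1$ and proved the forward relation. Assiotis [A, §3.3] asked whether the reverse relation has a meaning in that framework.

This paper proves three theorems.

1. **The gateway in general (Theorem 1).** Both relations and both factorizations hold on the Thoma cone and its admissible faces, for all $\theta>0$ and $\kappa\in\mathbb R$. In infinite dimension the reverse relation is new even for $\theta=1$, and for $\theta\neq1$ we also construct the diffusion. For finite $N$ we remove the restrictions $\theta\ge1/2$ and $\kappa=1$, and allow every value of $b$ for which the process exists.
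2. **Sharpness (Theorem 2).** Outside the range of Theorem 1 the diffusion does not exist.
3. **Equilibrium (Theorem 3).** The reverse kernel is the conditional law of the boundary point given the partition, which answers Assiotis's question. We deduce a transition density and a logarithmic Sobolev inequality.

**Related work and sources of ideas.** The $\mathfrak{sl}_2$ structure below is that of Kerov's operators. Petrov [P] studied it on the Jack graph, together with the stationary jump chains. The Laguerre operator on symmetric functions is studied in [DH]. Olshanski [O] constructed related diffusions on the compact Thoma *simplex*. Their transition densities and a duality with a pure-death chain are in [Ko, Z, ZZ]. Writing a transition function as a Poisson mixture is in the spirit of [EG]. Transferring hypercontractivity through a gateway is an idea of [MP2].

## 2. Statements

Fix $\theta>0$, $\kappa\in\mathbb R$, and $z,z'\in\mathbb C$ with $z+z'$ and $zz'$ real. Put $a=zz'/\theta$. For a box $\square=(i,j)\in\mathbb N^2$, in row $i\ge1$ and column $j\ge1$, put

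$$c(\square)=j-1-\theta(i-1),\qquad q(\square)=(z+c(\square))(z'+c(\square)).$$

### Jack functions

Let $\mathbb Y$ be the set of Young diagrams. Write $\mu\nearrow\lambda$ if $\lambda$ is $\mu$ with one box added. Let $\mathrm{Sym}=\mathbb R[p_1,p_2,\dots]$, with $\deg p_k=k$ and $\partial_k=\partial/\partial p_k$. Let $P_\lambda$ be the monic Jack function with Macdonald's parameter $1/\theta$. Set

$$F_\lambda=\frac{P_\lambda}{\prod_{\square\in\lambda}(\mathrm{arm}+\theta\,\mathrm{leg}+1)},\qquad h(\lambda)=\prod_{\square\in\lambda}(\mathrm{arm}+\theta\,\mathrm{leg}+1)(\mathrm{arm}+\theta\,\mathrm{leg}+\theta).$$

By [Mac, VI.10] and [KOO, §§5–6],

$$\sum_{|\lambda|=n}F_\lambda=\frac{p_1^n}{n!},\qquad p_1F_\mu=\sum_{\lambda:\,\mu\nearrow\lambda}d(\lambda,\mu)F_\lambda\quad\text{with } d(\lambda,\mu)>0. \tag{2}$$

For $\mu\nearrow\lambda$ define $u(\mu,\lambda)=q(\lambda/\mu)\,d(\lambda,\mu)\,h(\mu)/h(\lambda)$. Both $u$ and $d$ are zero on all other pairs.

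### State spaces

The Thoma cone $\Omega$ consists of the triples $\omega=(\alpha,\beta,\delta)$ with

$$\alpha_1\ge\alpha_2\ge\dots\ge0,\qquad\beta_1\ge\beta_2\ge\dots\ge0,\qquad \sum\alpha_i+\sum\beta_j\le\delta=:|\omega|.$$

It has the product topology, in which the sets $\{|\omega|\le R\}$ are compact. Elements of $\mathrm{Sym}$ become functions on $\Omega$ through

$$p_1(\omega)=|\omega|,\qquad p_k(\omega)=\sum\alpha_i^k+(-\theta)^{k-1}\sum\beta_j^k\quad(k\ge2).$$

A *hook* is either $\mathbb N^2$ or a set $H_{m,n}=\{(i,j):i\le m\text{ or }j\le n\}$ with $m,n\ge0$. The *corner* of $H_{m,n}$ is the box $(m+1,n+1)$.

Put $H(\omega)=H_{m,n}$ if $\omega$ has exactly $m<\infty$ nonzero $\alpha_i$, exactly $n<\infty$ nonzero $\beta_j$, and $\delta=\sum\alpha_i+\sum\beta_j$. Otherwise put $H(\omega)=\mathbb N^2$. For a hook $H$ let

$$\Omega_H=\{\omega:H(\omega)\subset H\},\qquad \mathbb Y_H=\{\lambda:\lambda\subset H\}.$$

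The set $\Omega_H$ is closed in $\Omega$.

**Definition.** A hook $H$ is *admissible* if $q\ge0$ on $H$ and $q$ vanishes at the corner of $H$, when there is one.

Here are three families of examples.

- The hook $\mathbb N^2$, for which $\Omega_H=\Omega$, is admissible whenever $z'=\bar z$.
- The hook $H_{N,0}$ is admissible for $z=N\theta$, $z'=b+(N-1)\theta$ and $b\ge0$. This gives (1); see Section 7.
- The hook $H_{m,n}$ is admissible for $z=m\theta-n$ and real $z'$ close to $z$. This gives a system with two species of particles.

### Dynamics

Let $E=\sum_k kp_k\partial_k$ be the degree operator. Let $A=G-\kappa E$, where

$$
\begin{aligned}
G={}&\sum_{k,l\ge1}kl\,p_{k+l-1}\partial_k\partial_l+\theta\sum_{k,l\ge1}(k+l+1)p_kp_l\,\partial_{k+l+1}\\
&+\sum_{k\ge1}(k+1)\big(z+z'+(1-\theta)k\big)p_k\partial_{k+1}+a\,\partial_1 .
\end{aligned}
$$

Since $G$ lowers degree by one, $e^{tG}$ and $e^{tA}$ are well defined on $\mathrm{Sym}$. A continuous $\Omega$-valued process $X$ *solves the martingale problem from* $\omega$ if $X_0=\omega$ and $F(X_t)-\int_0^tAF(X_s)\,ds$ is a local martingale for every $F\in\mathrm{Sym}$.

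For $r>\max(0,-\kappa)$ define the jump generator $L_r=r\,\mathcal U+(r+\kappa)\mathcal D$, where

$$\mathcal Uf(\mu)=\sum_\lambda u(\mu,\lambda)\big(f(\lambda)-f(\mu)\big),\qquad \mathcal Df(\lambda)=\sum_\mu d(\lambda,\mu)\big(f(\mu)-f(\lambda)\big).$$

Finally put

$$\Lambda_r(\omega,\lambda)=e^{-r|\omega|}F_\lambda(r\omega),\qquad t_r=\kappa^{-1}\log(1+\kappa/r),$$

with $t_r=1/r$ if $\kappa=0$. The map $r\mapsto t_r$ is a decreasing bijection onto $(0,\infty)$.

### Results

**Theorem 1 (gateway).** *Let $H$ be an admissible hook.*

*(i) For each $\mu\in\mathbb Y_H$ there is a unique probability measure $\Lambda^*(\mu,\cdot)$ on $\Omega_H$ such that, for all $F\in\mathrm{Sym}$, the integral $\Lambda^*F(\mu)$ is the coefficient of $F_\mu$ in $e^{p_1}e^GF$. Let $\Lambda_s^*(\mu,\cdot)$ denote its image under $\omega\mapsto\omega/s$.*

*(ii) There are unique Markov kernels $T_t$ on $\Omega_H$ with $T_tF=e^{tA}F$ for all $F\in\mathrm{Sym}$. They form a Feller semigroup. The associated process has continuous paths and is, in law, the unique solution of the martingale problem from each $\omega\in\Omega_H$.*

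*(iii) For each $r>\max(0,-\kappa)$, $L_r$ generates a non-explosive chain on $\mathbb Y_H$, with semigroup $Q^r_t$. For all $t\ge0$ we have the equalities of Markov kernels*

$$T_t\Lambda_r=\Lambda_rQ_t^r,\qquad Q^r_t\Lambda^*_{r+\kappa}=\Lambda^*_{r+\kappa}T_t,$$

$$\Lambda_r\Lambda^*_{r+\kappa}=T_{t_r},\qquad \Lambda^*_{r+\kappa}\Lambda_r=Q^r_{t_r}.$$

*(iv) The time $t_r$ is optimal: if $H\neq\emptyset$, $t>0$ and $T_t=\Lambda_rK$ for some Markov kernel $K$, then $t\ge t_r$.*

**Theorem 2 (there are no other cases).** *For arbitrary parameters and $\omega\in\Omega$, the following are equivalent.*

*(a) $\omega\in\Omega_H$ for some admissible hook $H$.*

*(b) The martingale problem from $\omega$ has a solution.*

*(c) For some $t>0$ there is a probability measure $\xi$ on $\Omega$ with $\int F\,d\xi=e^{tA}F(\omega)$ for all $F\in\mathrm{Sym}$.*

For an admissible hook, the z-measures are

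$$M=\Lambda^*(\emptyset,\cdot),\qquad M_r(\lambda)=(1+r)^{-a}\Big(\frac r{1+r}\Big)^{|\lambda|}w(\lambda),\qquad\text{where } w(\lambda)=\frac{\prod_{\square\in\lambda}q(\square)}{h(\lambda)}.$$

**Theorem 3 (equilibrium).** *Let $H$ be admissible and $\kappa=1$.*

*(i) We have $M(d\omega)\Lambda_r(\omega,\lambda)=M_r(\lambda)\Lambda^*_{r+1}(\lambda,d\omega)$. The measures $M$ and $M_r$ are reversible for $T_t$ and $Q^r_t$, and*

$$\|T_t(\omega,\cdot)-M\|_{TV}\le\frac{\max(|\omega|,a)}{e^t-1}.$$

*(ii) Suppose $q>0$ on $H$. For every $\omega\in\Omega_H$ and $t>0$, the measure $T_t(\omega,\cdot)$ has the following density with respect to $M$, where $r=1/(e^t-1)$:*

$$k_t(\omega,\omega')=(1+r)^ae^{-r(|\omega|+|\omega'|)}\sum_{\lambda\in\mathbb Y_H}\big(r(1+r)\big)^{|\lambda|}\frac{F_\lambda(\omega)F_\lambda(\omega')}{w(\lambda)}.$$

*(iii) Suppose $\inf_Hq>0$; for example, $H=\mathbb N^2$ and $z'=\bar z\notin\mathbb R$. Let $\mathcal E$ be the Dirichlet form of $T_t$. There is $C<\infty$ such that*

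$$\mathrm{Ent}_M(f^2)\le C\,\mathcal E(f,f)$$

*on the domain of $\mathcal E$. The same inequality holds for $(M_r,Q^r_t)$, with a constant independent of $r\ge1$.*

## 3. Preliminaries

Besides (2), we use the following known facts.

**(J1)** [Mac, VI.10] The $F_\lambda$ are orthogonal for the Jack scalar product, with $\langle F_\lambda,F_\lambda\rangle=1/h(\lambda)$. The adjoint of multiplication by $p_1$ is $\theta^{-1}\partial_1$.

**(J2)** ([St]; in this form, [ZZ, (16)–(17)]) We have $BF_\lambda=\big(\sum_{\square\in\lambda}c(\square)\big)F_\lambda$, where

$$2B=\sum_{k,l}kl\,p_{k+l}\partial_k\partial_l+\theta\sum_{k,l}(k+l)p_kp_l\partial_{k+l}+(1-\theta)\sum_kk(k-1)p_k\partial_k .$$

**(J3)** [KOO, Theorems A and B, Lemmas 5.2 and 5.3] The $p_k$ are continuous on $\Omega$ and separate points, and $F_\lambda\ge0$ on $\Omega$. Suppose a linear functional $\varphi$ on $\mathrm{Sym}$ satisfies $\varphi(1)=1$, $\varphi(p_1F)=\varphi(F)$ and $\varphi(F_\lambda)\ge0$ for all $F,\lambda$. Then $\varphi$ is integration against a probability measure on $\{|\omega|=1\}$.

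By (2) and (J3), $0\le F_\lambda(\omega)\le|\omega|^{|\lambda|}/|\lambda|!$. Also $\Lambda_r(\omega,\cdot)$ is a probability measure under which $|\lambda|$ is Poisson with mean $r|\omega|$. The next standard lemma shows that $\Lambda_r$ is a kernel from $\Omega_H$ to $\mathbb Y_H$.

**Lemma 4.** *$F_\lambda(\omega)>0$ if and only if $\lambda\subset H(\omega)$.*

*Proof.* The specialization $\omega$ is the union of the single specializations $\alpha_i$, $\beta_j$ and $\gamma=\delta-\sum\alpha_i-\sum\beta_j$. Each is nonnegative on the skew Jack functions $P_{\lambda/\mu}$. A nonzero $\alpha_i$ is positive exactly on horizontal strips, a nonzero $\beta_j$ exactly on vertical strips, and a nonzero $\gamma$ on all skew diagrams [Mac, VI.7 and VI.10].

A diagram can be built from $m$ horizontal strips followed by $n$ vertical strips exactly when it lies in $H_{m,n}$. So the branching rule proves the lemma when finitely many coordinates are nonzero. It also shows that, in general, $F_\lambda(\omega)$ is the increasing limit of its values on finite subcollections of these specializations. This gives the remaining case. ∎

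The following identity is known (see [P] and [ZZ, Lemma 3.1]). We include the short proof.

**Lemma 5.** $GF_\lambda=\sum_\mu u(\mu,\lambda)F_\mu$.

*Proof.* Put $V_0=\theta^{-1}\partial_1$, $V_1=[V_0,B]$ and $V_2=[V_1,B]$. By (2), (J1) and (J2),

$$V_jF_\lambda=\sum_{\mu\nearrow\lambda}c(\lambda/\mu)^j\,d(\lambda,\mu)\frac{h(\mu)}{h(\lambda)}F_\mu .$$

Computing the commutators gives $V_1=\sum_k(k+1)p_k\partial_{k+1}$ and

$$V_2=\sum_{k,l}kl\,p_{k+l-1}\partial_k\partial_l+\theta\sum_{k,l}(k+l+1)p_kp_l\partial_{k+l+1}+(1-\theta)\sum_kk(k+1)p_k\partial_{k+1}.$$

Hence $G=V_2+(z+z')V_1+zz'V_0$, and the claim follows. ∎

### Two transforms

The definitions give $[E,p_1]=p_1$, $[G,E]=G$ and $[G,p_1]=2E+a$. Therefore, on $\mathrm{Sym}$,

$$e^{sG}E=(E+sG)e^{sG},\qquad e^Gp_1=(p_1+2E+a+G)e^G. \tag{3}$$

On the completion of $\mathrm{Sym}$ by degree we have the operator identities

$$Ee^{sp_1}=e^{sp_1}(E+sp_1),\qquad Ge^{sp_1}=e^{sp_1}\big(G+s(2E+a)+s^2p_1\big). \tag{4}$$

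For $F\in\mathrm{Sym}$ define functions $F^\sharp$ and $F^\flat$ on $\mathbb Y$ by

$$e^{p_1}F=\sum_\lambda F^\sharp(\lambda)F_\lambda,\qquad F^\flat=(e^GF)^\sharp .$$

By (2), $F_\mu^\sharp(\lambda)$ is positive if $\mu\subset\lambda$ and zero otherwise. Also $1^\sharp=1$, $F^\sharp_\mu(\mu)=1$, and

$$\sum_{|\mu|=n}F_\mu^\sharp(\lambda)=\binom{|\lambda|}{n}. \tag{5}$$

So every $F^\sharp$ grows at most polynomially in $|\lambda|$. Iterating Lemma 5 gives

$$e^{tG}F_\lambda=\sum_{\mu\subset\lambda}t^{|\lambda|-|\mu|}g(\mu,\lambda)F_\mu,\qquad g(\mu,\lambda)=\frac{h(\mu)}{h(\lambda)}F^\sharp_\mu(\lambda)\prod_{\square\in\lambda/\mu}q(\square). \tag{6}$$

Let $S_r=r^E$ be the dilation, so that $S_rF(\omega)=F(r\omega)$ and $GS_r=rS_rG$. Put $I_rF=(S_{1/r}F)^\sharp$.

**Lemma 6.** *We have $\sum_\lambda u(\mu,\lambda)=|\mu|+a$ and $\sum_\mu d(\lambda,\mu)=|\lambda|$. Moreover*

$$\Lambda_rI_rF=F,\qquad L_rI_r=I_rA,\qquad S_re^GS_{1/(r+\kappa)}=e^{t_rA}. \tag{7}$$

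*If $F$ is homogeneous of degree $n$, then*

$$(p_1F)^\flat(\mu)=(|\mu|+a+n)F^\flat(\mu)=\sum_\lambda u(\mu,\lambda)F^\flat(\lambda). \tag{8}$$

*Proof.* Identify a function $f$ on $\mathbb Y$ with the series $\sum f(\lambda)F_\lambda$. Then $G$ acts by the matrix $u$, $p_1$ by the matrix $d$, and $E$ by multiplication by $|\lambda|$.

The constant function $1$ corresponds to $e^{p_1}$, which is annihilated by $G-E-a$ and by $p_1-E$. This gives the two row sums. It also shows that $\mathcal U$ and $\mathcal D$ correspond to $G-E-a$ and $p_1-E$. By (4),

$$\mathcal UF^\sharp=((G+E)F)^\sharp,\qquad\mathcal DF^\sharp=-(EF)^\sharp .$$

Thus $L_rF^\sharp=((rG-\kappa E)F)^\sharp$, which gives the second identity in (7). The first is the definition of $\sharp$, applied to $S_{1/r}F$ and evaluated at $r\omega$.

For the third, let $\tau(t)=\int_0^te^{\kappa s}ds$. By (3) and $\tau'-\kappa\tau=1$, the operator $Y(t)=e^{\tau(t)G}S_{e^{-\kappa t}}$ solves $Y'=AY$. So $Y(t)=e^{tA}$. At $t=t_r$ this equals $e^{G/r}S_{r/(r+\kappa)}=S_re^GS_{1/(r+\kappa)}$.

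Finally, (3) and (4) give

$$e^{p_1}e^G(p_1-E-a)=e^{p_1}(p_1+E)e^G=E\,e^{p_1}e^G,$$

which is the first equality in (8). The second follows from $\mathcal UF^\flat=((G+E)e^GF)^\sharp=(EF)^\flat=nF^\flat$. ∎

### Moments

Call a finite measure on $\Omega$ or $\mathbb Y$ *light* if it integrates $e^{\varepsilon|\cdot|}$ for some $\varepsilon>0$.

**Lemma 7.** *Let $\xi,\xi'$ be finite measures on $\Omega$, with $\xi$ light. If they give the same integral to every $F_\lambda$, then $\xi=\xi'$. The same holds on $\mathbb Y$ with the functions $F_\lambda^\sharp$.*

*Proof.* The span of the test functions is stable under multiplication by $|\cdot|$. On $\mathbb Y$ this follows from $|\cdot|\,F^\sharp=((E+p_1)F)^\sharp$.

On $\Omega$, the images of $F_\lambda\xi$ and $F_\lambda\xi'$ under $|\cdot|$ are therefore measures on $[0,\infty)$ with equal moments. One has an exponential moment, so they coincide. Hence $\xi$ and $\xi'$ agree on the functions $e^{-s|\cdot|}F$ with $s>0$ and $F\in\mathrm{Sym}$. These span a dense subalgebra of $C_0(\Omega)$, by (J3) and Stone–Weierstrass.

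On $\mathbb Y$, the images of $F^\sharp_\lambda\xi$ and $F^\sharp_\lambda\xi'$ coincide for the same reason. Their atoms at $|\lambda|$ are $\xi(\lambda)$ and $\xi'(\lambda)$. ∎

**Lemma 8.** *(a) Every solution of the martingale problem satisfies $\mathbb E[F(X_{s+t})\mid\mathcal F_s]=e^{tA}F(X_s)$ for $F\in\mathrm{Sym}$.*

*(b) If $H$ is admissible, then $L_r$ generates a non-explosive chain on $\mathbb Y_H$, and $Q^r_tI_r=I_re^{tA}$.*

*Proof.* (a) On $\Omega$ we have $A(1+p_1)^k\le C_k(1+p_1)^k$. Stop the process when $|X_t|$ reaches $R$. Gronwall's lemma bounds all moments of the stopped size, uniformly in $R$ and locally uniformly in time. Hence the local martingales are martingales.

It follows that the functional $F\mapsto\mathbb E[F(X_{s+t})\mid\mathcal F_s]$ solves the linear differential equation given by $A$ on each finite-dimensional space $\mathrm{Sym}_{\le n}$. This proves (a).

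(b) By admissibility, the rates from points of $\mathbb Y_H$ are nonnegative, and the rates of leaving $\mathbb Y_H$ vanish. The row sums in Lemma 6 give $L_r(1+|\cdot|)^k\le C_k(1+|\cdot|)^k$. The same stopping argument gives non-explosion, and Dynkin's formula for functions of polynomial growth. Now use $L_rI_r=I_rA$ as in (a). ∎

## 4. Proof of Theorem 1

**Step 1: the reverse kernel.** Let $\mu\in\mathbb Y_H$. By (6),

$$F_\lambda^\flat(\mu)=\sum_{\nu\subset\lambda\cap\mu}g(\nu,\lambda)F_\nu^\sharp(\mu).$$

If $\lambda\subset H$, every term is nonnegative. If $\lambda\not\subset H$, every $\lambda/\nu$ contains the corner of $H$, so $F_\lambda^\flat(\mu)=0$.

Admissibility gives $a=q(1,1)/\theta\ge0$. Put $s=|\mu|+a$. If $s=0$, then $\mu=\emptyset$ and $F^\flat_\lambda(\emptyset)=0$ for all $\lambda\ne\emptyset$. In this case we take the point mass at $0$.

If $s>0$, define $\varphi(F)=F^\flat(\mu)/(s)_n$ for $F$ homogeneous of degree $n$, where $(s)_n=s(s+1)\cdots(s+n-1)$. Then $\varphi(1)=1$ and $\varphi(F_\lambda)\ge0$. By (8), $\varphi(p_1F)=\varphi(F)$. So (J3) provides a random point $\zeta$ with $|\zeta|=1$ and $\mathbb EF(\zeta)=\varphi(F)$.

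Let $R$ be an independent Gamma variable of shape $s$ and rate $1$. Define $\Lambda^*(\mu,\cdot)$ as the law of $R\zeta$. Since $\mathbb ER^n=(s)_n$, we get $\Lambda^*F(\mu)=F^\flat(\mu)$.

This measure gives integral zero to $F_\lambda$ whenever $\lambda\not\subset H$. By Lemma 4 it is carried by $\Omega_H$. It is light, so it is unique by Lemma 7. This proves (i). By (7),

$$\Lambda^*_{r+\kappa}F=(e^GS_{1/(r+\kappa)}F)^\sharp=I_re^{t_rA}F. \tag{9}$$

**Step 2: the semigroup.** Put $T_0=\mathrm{id}$. For $t>0$ choose $r$ with $t=t_r$ and *define* $T_t=\Lambda_r\Lambda^*_{r+\kappa}$. By (7) and (9), $T_tF=e^{tA}F$.

The size is Poisson under $\Lambda_r(\omega,\cdot)$, and Gamma with shape $|\mu|+a$ and rate $s$ under $\Lambda_s^*(\mu,\cdot)$. Hence these kernels, and therefore $T_t$, send light measures to light measures. Lemma 7 now gives the uniqueness of $T_t$ and the identity $T_sT_t=T_{s+t}$.

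**Step 3: the four relations.** The relation $\Lambda_r\Lambda^*_{r+\kappa}=T_{t_r}$ holds by construction. By (7), (9) and Lemma 8(b), for every $F=F_\lambda$,

$$
\begin{aligned}
T_t\Lambda_r(I_rF)&=e^{tA}F=\Lambda_rQ^r_t(I_rF),\\
\Lambda^*_{r+\kappa}T_tF&=I_re^{(t+t_r)A}F=Q^r_t\Lambda^*_{r+\kappa}F,\\
\Lambda^*_{r+\kappa}\Lambda_r(I_rF)&=I_re^{t_rA}F=Q^r_{t_r}(I_rF).
\end{aligned}
$$

The test functions are nonnegative, so Tonelli's theorem justifies the compositions. In each line the kernel on the left is light from every starting point. Lemma 7 proves (iii).

**Step 4: the Feller property.** For bounded $f$ on $\mathbb Y_H$, the series defining $\Lambda_rf$ converges locally uniformly. So $\Lambda_rf$ is continuous. The Poisson and Gamma laws of the size show that both kernels preserve vanishing at infinity. Thus $T_t$ preserves $C_0(\Omega_H)$.

The map $\omega\mapsto(p_k(\omega))_{k\ge1}$ is continuous, injective and proper, hence a homeomorphism onto its image. For each $k$,

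$$T_t\big[(p_k-p_k(\omega))^2\big](\omega)\to0\qquad(t\to0).$$

Hence $T_tf(\omega)\to f(\omega)$ for $f\in C_0(\Omega_H)$. For a Markov semigroup preserving $C_0$, this pointwise convergence implies strong continuity.

**Step 5: paths and the martingale problem.** Fix $k$ and put

$$\psi_t(\omega)=T_t\big[(p_k-p_k(\omega))^4\big](\omega)=\sum_{j=0}^4\binom4j(-p_k(\omega))^{4-j}\,(e^{tA}p_k^j)(\omega).$$

This is a smooth curve in $\mathrm{Sym}_{\le4k}$. It vanishes at $t=0$. So does its derivative, because $A$ is a differential operator of order two. Hence $\psi_t(\omega)\le Ct^2(1+|\omega|)^{4k}$ for $t\le1$.

By the Markov property and Kolmogorov's criterion, each $p_k(X_t)$ is almost surely continuous for the càdlàg version of the process. So $X$ is continuous. It solves the martingale problem because $T_tF=e^{tA}F$.

Let $X'$ be any solution from $\omega\in\Omega_H$. By Lemmas 7 and 8(a), $X'_s$ has law $T_s(\omega,\cdot)$, so it lies in $\Omega_H$. By the same lemmas, the conditional law of $X'_{s+t}$ given $\mathcal F_s$ is $T_t(X'_s,\cdot)$. This proves (ii).

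**Step 6: optimality.** Suppose $T_t=\Lambda_rK$ and write $t=t_\rho$. For $s>0$ let $f=e^{-s|\cdot|}$. The Poisson and Gamma laws give

$$\Big(1+\frac s{\rho+\kappa}\Big)^{-a}\exp\Big(-\frac{\rho s|\omega|}{\rho+\kappa+s}\Big)=T_tf(\omega)\ge e^{-r|\omega|}Kf(\emptyset),$$

and $Kf(\emptyset)>0$. Letting $|\omega|\to\infty$ gives $\rho s/(\rho+\kappa+s)\le r$. Letting $s\to\infty$ gives $\rho\le r$, that is, $t\ge t_r$. ∎

## 5. Proof of Theorem 2

Theorem 1 gives (a)⇒(b), and Lemma 8(a) gives (b)⇒(c). For (c)⇒(a) we use exponential tilting and positivity of Jack functions, tools familiar from the existence problem for Wishart laws [GMM, LM, May].

Assume (c). By (7), after dilating $\xi$ and $\omega$ we may suppose that $\int F\,d\xi=e^GF(\omega)$. Dilation does not change $H(\omega)$. Define the polynomials $f_\lambda(t)=e^{tG}F_\lambda(\omega)$.

**Step 1: tilting.** For $F$ homogeneous of degree $n$, we claim that in $\mathrm{Sym}[[s]]$

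$$e^G(e^{sp_1}F)=(1-s)^{-a-2n}\,e^{sp_1/(1-s)}\,\Phi,\qquad \Phi=e^{(1-s)G}F. \tag{10}$$

By (3), the left side solves $y'=(p_1+2E+a+G)y$ with $y(0)=e^GF$. Also by (3), $E\Phi=n\Phi-(1-s)G\Phi$. Using (4), the derivative of the right side and its image under $p_1+2E+a+G$ both equal

$$(1-s)^{-a-2n}e^{sp_1/(1-s)}\Big(\frac{a+2n}{1-s}+\frac{p_1}{(1-s)^2}-G\Big)\Phi .$$

The initial values agree, so (10) holds.

Evaluate (10) at $\omega$ with $F=F_\lambda$. Monotone convergence gives, for $0\le s<1$,

$$\int e^{s|\cdot|}F_\lambda\,d\xi=(1-s)^{-a-2|\lambda|}e^{s|\omega|/(1-s)}f_\lambda(1-s).$$

Both sides are analytic for $\operatorname{Re}s<1$, so the identity holds for all real $s<1$.

Call $\lambda$ *charged* if $\int F_\lambda\,d\xi>0$. We have shown that $f_\lambda>0$ on $(0,\infty)$ if $\lambda$ is charged, and $f_\lambda\equiv0$ otherwise. By Lemma 4, subdiagrams of charged diagrams are charged.

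**Step 2: the hook.** Let $R(\square)$ be the rectangular diagram whose last box is $\square$. Let $D$ be the set of boxes for which $R(\square)$ is charged. It is a down-set of $\mathbb N^2$. It contains $H(\omega)$, because $f_\lambda(0)=F_\lambda(\omega)$.

A rectangle has only one removable box. So Lemma 5 gives

$$f'_{R(\square)}=C_\square\,q(\square)\,f_{R(\square)\setminus\square},\qquad C_\square>0. \tag{11}$$

*We have $q\ge0$ on $D$.* Otherwise (11) would make the polynomial $f_{R(\square)}$ positive and strictly decreasing on $(0,\infty)$, which is impossible.

*We have $q>0$ on $D\setminus H(\omega)$.* For such a box, $f_{R(\square)}$ vanishes at $0$ but not identically. So (11) excludes $q(\square)=0$.

*We have $q(\square)=0$ if $\square$ is a minimal box outside $D$.* Put $\nu=R(\square)\setminus\square$, so that $\nu\subset D$. In the expansion (6) of $f_\nu(1)$ every term is nonnegative, and the term $\mu=\nu\cap H(\omega)$ is positive. Thus $f_\nu\not\equiv0$, whereas $f_{R(\square)}\equiv0$. Now apply (11).

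*There is at most one minimal box outside $D$.* Suppose $(i,j)$ and $(i',j')$ are two, with $i<i'$ and $j>j'$. Then $(i,j')\in D$ and $c(i',j')<c(i,j')<c(i,j)$. The function $q$ is a monic quadratic in $c$ that vanishes at the two outer values. So $q(i,j')<0$, a contradiction.

Therefore $D$ is an admissible hook containing $H(\omega)$. ∎

## 6. Proof of Theorem 3

Throughout this section $\kappa=1$. By (3),

$$e^GA=-Ee^G. \tag{12}$$

### Parts (i) and (ii)

We have $M(F)=(e^GF)(0)$. So $M(AF)=0$ by (12), and $MT_t=M$ by Lemma 7. By (6), $M(F_\lambda)=w(\lambda)$. Under $M$ the size is Gamma with shape $a$ and is independent of the direction (if $a=0$, then $M=\delta_0$). It follows that $M\Lambda_r=M_r$.

We next show that, for $\mu\in\mathbb Y_H$,

$$F_\mu(\omega)M(d\omega)=w(\mu)\Lambda^*(\mu,d\omega). \tag{13}$$

Sample successively $X\sim M$, $\lambda\sim\Lambda_r(X,\cdot)$ and $X'\sim\Lambda^*_{r+1}(\lambda,\cdot)$. Put $m=|\mu|$ and $Z=I_rF_\mu(\lambda)$. Let $F$ be homogeneous of degree $n$. By (7),

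$$\mathbb E[ZF(X)]=M(F_\mu F).$$

By (6), $w(\lambda)F_\mu^\sharp(\lambda)=w(\mu)g(\mu,\lambda)$ for $\lambda\supset\mu$. Iterating (8) gives

$$\sum_{\lambda\supset\mu,\ |\lambda|=m+k}g(\mu,\lambda)F^\flat(\lambda)=\frac{(m+a+n)_k}{k!}F^\flat(\mu).$$

Therefore

$$\mathbb E[ZF(X')]=\frac{w(\mu)F^\flat(\mu)}{(1+r)^{m+a+n}}\sum_{k\ge0}\frac{(m+a+n)_k}{k!}\Big(\frac r{1+r}\Big)^k=w(\mu)F^\flat(\mu).$$

Neither expectation depends on $r$. By (5), $0\le Z\le(|\lambda|/r)^m$, which is bounded in $L^2$ for $r\ge1$. Moreover

$$\mathbb E\big(F(X')-F(X)\big)^2=2M(F^2)-2M(F\,e^{t_rA}F)\to0\qquad(r\to\infty).$$

By Cauchy–Schwarz the two expectations are equal. Lemma 7 now gives (13).

The image of $F_\mu M$ under $\omega\mapsto\omega/(1+r)$ is $(1+r)^{a+|\mu|}e^{-r|\omega|}F_\mu M$. So (13) gives the first identity in (i). Consequently

$$M(d\omega)T_{t_r}(\omega,d\omega')=\sum_\lambda M_r(\lambda)\Lambda^*_{r+1}(\lambda,d\omega)\Lambda^*_{r+1}(\lambda,d\omega'),$$

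which is symmetric. Reversibility of $M_r$ is the identity $w(\mu)u(\mu,\lambda)=w(\lambda)d(\lambda,\mu)$.

Take $r=1/(e^t-1)$. The measures $T_t(\omega,\cdot)$ and $M$ are the images of $\Lambda_r(\omega,\cdot)$ and $M_r$ under the same Markov kernel. Comparing masses at $\emptyset$ bounds their distance by

$$1-\min\big(e^{-r|\omega|},(1+r)^{-a}\big)\le r\max(|\omega|,a).$$

This proves (i). If $q>0$ on $H$, then $M_r>0$ on $\mathbb Y_H$. By (i), $T_t(\omega,\cdot)$ has density $\sum_\lambda\Lambda_r(\omega,\lambda)\Lambda_r(\cdot,\lambda)/M_r(\lambda)$, which is (ii).

### Part (iii)

We need an exponential lower bound on the weights. A bound of order $e^{-Cn\log n}$ for diagrams with $n$ boxes, as in [ZZ, §3.5], would not suffice.

**Lemma 9.** *If $\inf_Hq>0$, there is $K<\infty$ with $w(\lambda)\ge K^{-|\lambda|}$ for all $\lambda\in\mathbb Y_H$.*

*Proof.* Since $q$ is a monic quadratic in $c$, there is $\varepsilon>0$ with $q\ge\varepsilon(1+|c|)^2$ on $H$. Put $\eta=\min(1,\theta)$ and $\Theta=\max(1,\theta)$.

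Split $\lambda$ into its diagonal hooks $\Gamma_k=\{(i,j)\in\lambda:\min(i,j)=k\}$. Fix one, with $n$ boxes. Each of its boxes has ordinary hook length at most $n$ in $\lambda$. So $\Gamma_k$ contributes at most $(\Theta n)^{2n}\le(e\Theta)^{2n}(n!)^2$ to $h(\lambda)$.

The values of $c$ on $\Gamma_k$ are at mutual distance at least $\eta$. Order them so that $|c_1|\le\dots\le|c_n|$. Then $2|c_s|\ge\eta(s-1)$, so $1+|c_s|\ge\eta s/2$. Hence

$$\prod_{\square\in\Gamma_k}q(\square)\ge(\varepsilon\eta^2/4)^n(n!)^2 .$$

Multiplying over $k$ proves the lemma with $K=4e^2\Theta^2/(\varepsilon\eta^2)$. ∎

We use the following standard theorem ([DS, §6.1]; see also [BGL, §§5.1–5.2]). Suppose a symmetric Markov semigroup on a probability space has a spectral gap and is bounded from $L^2$ to $L^4$ at some time. Then it satisfies a logarithmic Sobolev inequality. The constant depends only on the gap, that time, and the bound on the norm.

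*Spectral gap.* If $f\in L^2(M)$ is orthogonal to $\mathrm{Sym}$, then $f_+M$ and $f_-M$ are light and have equal moments. So $f=0$ by Lemma 7, and $\mathrm{Sym}$ is dense in $L^2(M)$.

The functions $e^{-G}F_\lambda$ span $\mathrm{Sym}$. By (12), $T_t$ multiplies $e^{-G}F_\lambda$ by $e^{-t|\lambda|}$. Since $T_t$ is symmetric, its gap is at least $1$. The same argument with $I_re^{-G}F_\lambda$ applies to $Q^r_t$.

*Boundedness from $L^2$ to $L^4$.* Put $x=Kr(1+r)$ with $r=1/(e^t-1)$. By (ii), (2) and Lemma 9,

$$k_t(\omega,\omega')\le(1+r)^a\sum_{n\ge0}\frac{(x|\omega||\omega'|)^n}{(n!)^2}\le(1+r)^ae^{\sqrt x\,(|\omega|+|\omega'|)}.$$

Choose $t=t_*$ so large that $\sqrt x\le1/8$. The size is Gamma with rate $1$ under $M$, so $k_{t_*}\in L^4(M\otimes M)$. Hence $T_{t_*}:L^2(M)\to L^4(M)$ is bounded.

Now let $r\ge1$ be arbitrary. Theorem 1 gives

$$Q^r_{t_*+t_r}=\Lambda^*_{r+1}T_{t_*}\Lambda_r .$$

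Since $M\Lambda_r=M_r$ and $M_r\Lambda^*_{r+1}=M$, the outer kernels are contractions between the corresponding $L^p$ spaces. Also $t_r\le\log2$. Thus $\|Q^r_{t_*+\log2}\|_{2\to4}\le\|T_{t_*}\|_{2\to4}$ for all $r\ge1$. This proves (iii). ∎

## 7. The $N$-particle case

Take $z=N\theta$ and $z'=b+(N-1)\theta$ with $b\in\mathbb R$. Identify $\Omega_{H_{N,0}}$ with $\{x_1\ge\dots\ge x_N\ge0\}$.

On symmetric polynomials, $A$ is the generator of (1). It suffices to check this for $\kappa=0$. Both operators have order two, annihilate constants, and have carré du champ $\Gamma(p_k,p_l)=kl\,p_{k+l-1}$. With $p_0=N$, both send $p_k$ to

$$k(k-1+b-\theta k)\,p_{k-1}+\theta k\sum_{j=0}^{k-1}p_jp_{k-1-j}.$$

By Itô's formula, every solution of (1) that spends zero time at collisions solves our martingale problem. We take the martingale problem as the definition of the process in all cases.

**Corollary 10.** *Let $\theta>0$ and $\kappa\in\mathbb R$, and let $x$ have exactly $k$ nonzero coordinates. The $N$-particle Laguerre process from $x$ exists if and only if*

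$$b\ge0\qquad\text{or}\qquad b=-j\theta\ \text{ for an integer }1\le j\le N-1-k .$$

*Whenever it exists, it is unique in law and the gateway of Theorem 1 holds.*

*Proof.* In the first case $H_{N,0}$ is admissible, and in the second $H_{N-1-j,0}$ is. Each contains $H(x)=H_{k,0}$.

Conversely, let $H\supset H_{k,0}$ be admissible. If $(N,1)\in H$, then $\theta b=q(N,1)\ge0$. Otherwise $H=H_{m,0}$ with $k\le m<N$, and $q(m+1,1)=0$ forces $b=-(N-1-m)\theta$. Now apply Theorems 1 and 2. ∎

For $\theta=1/2$ this is the eigenvalue form of the non-central Gindikin condition of [GMM, LM].

For $b>0$, the Laguerre ensemble has density proportional to $\prod_ix_i^{b-1}e^{-x_i}\prod_{i<j}|x_i-x_j|^{2\theta}$. Integration by parts shows that it annihilates $(G-E)F$ for every $F$. So it annihilates $e^{-G}F_\lambda$ for $\lambda\neq\emptyset$, and it equals $M$ by Lemma 7. By (13), $\Lambda^*(\lambda,\cdot)$ is this ensemble reweighted by $P_\lambda$.

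For $\theta=1$ we have $F_\lambda=(\dim\lambda/|\lambda|!)\,s_\lambda$, so $\Lambda_1$ and $\Lambda^*$ are the determinantal kernels of [A]. The chain is also the one in [A]. Indeed, the $F_\lambda$ with at most $N$ rows are linearly independent homogeneous polynomials in $x$, so the forward relation determines the chain.

Thus the main theorem of [A] is the case $H=H_{N,0}$, $\theta=r=1$, $\kappa=0$, $b>0$ of Theorem 1. The setting of [KS] is $H=H_{N,0}$, $\theta\ge1/2$, $\kappa=1$, $b>0$. The setting of [BO] is $H=\mathbb N^2$, $\theta=\kappa=1$, $q>0$.
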